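\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\W}{\mathcal W}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\crs}{\operatorname{crs}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Derived Picard reconstruction via multitwists]
{Derived Picard reconstruction via multitwists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E35, 53D37, 57K20}
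\keywords{Derived Picard group, partially wrapped Fukaya category,
graded surface, line field, multitwist}

\begin{document}

\begin{abstract}
Chang and Wu proved that, in genus at least two, the derived Picard
group of a smooth and proper partially wrapped Fukaya category
determines the surface, and that the group together with the shift
determines the graded surface. We give a short proof which reads the
numerical invariants of the line field from the action of the group
on first homology. It uses no rigidity theorem for a complex of
curves and has no exceptional surface. It also shows that the shift
need not be distinguished.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Haiden, Katzarkov and Kontsevich attached a partially wrapped Fukaya
category \(\W(\mathbb S)\) to an oriented surface \(S\) with a set of
stops \(M\subset\partial S\) and a line field \(\eta\). These categories
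model the perfect derived categories of homologically smooth graded
gentle algebras \cite{HKK,LP}. Opper \cite{Opper} computed the derived
Picard group
\[
 D(\mathbb S)=\DPic\bigl(\W(\mathbb S)\bigr),
 \qquad \mathbb S=(S,M,\eta),
\]
as an extension of the graded mapping class group by an explicit
solvable group. Chang and Wu then studied what this group remembers.
Their reconstruction theorem \cite[Theorem~B]{CW} has two parts, both
in genus at least two. The abstract group determines the genus and the
number of boundary components, and the group with its shift element
determines the graded surface \((S,\eta)\).

Their proof of the second part turns a group isomorphism into a
diffeomorphism. It rests on two pieces of Kida's work \cite{Kida}: the
algebraic characterization of twists in the Torelli group, and the
computation of the automorphisms of the complex of separating curves.
The orientation of the resulting diffeomorphism must then be
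corrected, and the one-holed surface of genus two needs its own
argument. On the other hand, Lekili and Polishchuk \cite{LP}
classified graded surfaces by a short list of numbers. This suggests
a more direct question.

\textbf{Can the numerical invariants of a line field be read off from
the derived Picard group?}

We show that they can. We work over an algebraically closed field
\(\kk\) of characteristic zero. Surfaces are compact, connected and
oriented, and each of their \(b\geq1\) boundary components carries a
stop.

\begin{theoremA}[Theorem~\ref{thm:main}]
Let \(\mathbb S=(S,M,\eta)\) and \(\mathbb S'=(S',M',\eta')\) be graded
surfaces with stops of genus at least two, with smooth and proper
partially wrapped Fukaya categories. If \(D(\mathbb S)\) and
\(D(\mathbb S')\) are isomorphic as abstract groups, then there is an
orientation-preserving diffeomorphism \(f\colon S\to S'\) with
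\(f^*\eta'\simeq\eta\).
\end{theoremA}

This contains both parts of \cite[Theorem~B]{CW} and makes no
assumption on the shift. The examples of \cite[Section~5]{CW} show that
the stops cannot be recovered and that the genus bound is needed.

The group \(D(\mathbb S)\) determines the level-three stabilizer
\(\Gamma\) of \(\eta\), together with its action on the profinite
completion of \(V=H_1(S;\Z)\). The genus, the number of boundary
components and the mod-two invariants of \(\eta\) follow from this
action by linear algebra. The real problem is to find the winding
numbers of the boundary components \(B_i\).

For this, take two disjoint nonseparating curves \(a,a'\) which cut off
a subsurface of genus \(h\) containing the \(B_i\) with \(i\in I\).
Their winding numbers \(w,w'\) differ by
\[
 d=4h+\sum_{i\in I}\bigl(\omega(B_i)+2\bigr).
\]
The multitwist \(x=T_a^{w'}T_{a'}^{-w}\) preserves \(\eta\), and the image
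of \(x-1\) on \(V\) lies along the vector
\[
 d\,[a]-w\sum_{i\in I}[B_i].
\]
When \(w\) is prime to \(d\), this vector is primitive and becomes a
unit multiple of \(\sum_{i\in I}[B_i]\) modulo \(d\). Thus \(d\) is
visible as a modulus of congruence. The multitwists that we need are
singled out in \(\Gamma\) by their centralizers. Table~\ref{tab:data}
lists the steps. Besides Opper's theorem and the classification of
line fields, they use only standard facts on mapping class groups.

\begin{table}[htbp]
\centering
\caption{Where each invariant is found}
\label{tab:data}
\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Invariant} & \textbf{Read from} & \textbf{Result}\\
\midrule
\(g\) and \(b\) & ranks of \(V\) and \(V^\Gamma\) & Lemma~\ref{lem:ranks}\\
Parity of \(\eta\) & invariant linear forms modulo \(2\) & Lemma~\ref{lem:parity}\\
Arf invariant & transvections modulo \(2\) & Lemma~\ref{lem:parity}\\
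Boundary classes & centralizers of separating twists & Lemma~\ref{lem:frame}\\
Boundary windings & images of \(x-1\) modulo \(n\) & Proposition~\ref{prop:modulus}\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients come from earlier work. The recovery of the
homological action from divisible subgroups is due to Chang and Wu
\cite[Lemma~4.2]{CW}, and we reprove it in
Lemma~\ref{lem:representation}. They also remove the boundary
rotations by dividing by a centre, use weighted twists about bounding
pairs, and detect the mod-two invariants of the one-holed genus-two
surface from the action modulo two. Recognizing twists by the centres
of their centralizers goes back to Ivanov \cite{IvanovAut}; versions
for the Torelli group appear in \cite{Kida}. Multitwists in the Torelli
group were classified by Vautaw \cite{Vautaw}, and the homological
action of framed mapping class groups was determined by Calderon and
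Salter \cite{CS}. We do not use the results of these last four papers.
What is new here is the replacement of curve-complex rigidity by
Lemma~\ref{lem:frame} and Proposition~\ref{prop:modulus}.

Our argument compares invariants. Unlike \cite[Corollary~4.7]{CW}, it
does not show that a given isomorphism is induced by a diffeomorphism
on the ungraded quotients. That statement is not part of the
reconstruction theorem, but it is used for \cite[Theorem~E]{CW}. We do
not revisit the other theorems of that paper.

Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:twists} studies multitwists and their centralizers in
\(\Gamma\). Section~\ref{sec:reconstruction} recovers the invariants and
proves Theorem~A.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and state the known results used in
the proof. The surface \(S\) has genus \(g\geq2\) and oriented boundary
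\(B_1\sqcup\cdots\sqcup B_b\). In its mapping class group \(\Mod(S)\),
the boundary is not fixed pointwise. A \emph{curve} is the isotopy class
of an essential nonperipheral simple closed curve, and a
\emph{multicurve} is a possibly empty set of distinct disjoint curves.
A \emph{multitwist} is a product \(\prod_jT_{c_j}^{u_j}\) of powers of
Dehn twists about the curves of a multicurve. Its \emph{support} consists
of the \(c_j\) with \(u_j\neq0\).

\subsection{Homology and winding numbers}

Let \(V=H_1(S;\Z)\), with intersection form \(\langle-,-\rangle\). Its
radical \(R\) is generated by the classes \([B_i]\), subject only to
\(\sum_i[B_i]=0\). The quotient \(H=V/R\) is the homology of the capped
surface, and we write \(\bar c\) for the class of an oriented curve
\(c\) in \(H\). The classes of nonseparating curves generate \(V\), and
their images are exactly the primitive vectors of \(H\). The linear
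relations among the classes \(\bar c\) in a multicurve are generated by
the boundaries of its complementary components.

Call \(z\in V/2V\) \emph{nonradical} if its image in \(H/2H\) is non-zero.
Band sums with boundary components show that every nonradical class
is represented by a nonseparating curve.

Let \(\omega\) be the winding number function of \(\eta\). It changes sign
with the orientation of a curve and determines \(\eta\) up to homotopy.
For a subsurface \(Y\) with its boundary orientation, the
Poincar\'e--Hopf formula reads
\begin{equation}\label{eq:PH}
 \sum_{C\subset\partial Y}\omega(C)=2\chi(Y);
\end{equation}
see \cite[Section~1]{LP}. For \(I\subseteq\{1,\ldots,b\}\), with
complement \(I^c\), put
\[
 k_i=\omega(B_i)+2,\qquad k_I=\sum_{i\in I}k_i,\qquad
 \beta_I=\sum_{i\in I}[B_i].
\]
Then \(k_I+k_{I^c}=\kappa\), where \(\kappa=4-4g<0\).

With the usual sign conventions, a multitwist
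\(x=\prod_jT_{c_j}^{u_j}\) satisfies
\begin{equation}\label{eq:twist}
 xz-z=\sum_ju_j\langle z,c_j\rangle[c_j],
 \qquad
 \omega(x\gamma)-\omega(\gamma)
 =\sum_ju_j\langle\gamma,c_j\rangle\,\omega(c_j)
\end{equation}
for \(z\in V\) and every oriented curve \(\gamma\); see \cite{HJ} for the
second formula. Hence
\begin{equation}\label{eq:criterion}
 x\text{ preserves }\eta
 \quad\Longleftrightarrow\quad
 \sum_ju_j\,\omega(c_j)\,\bar c_j=0\ \text{ in }H.
\end{equation}

We next recall the invariants of \cite[Section~1.2]{LP}. The reduction
of \(\omega\) modulo two is a linear form on \(V/2V\). Define the
\emph{parity} \(\eps\) to be \(2\) if this form vanishes and \(1\)
otherwise, so that \(\eps\) divides every winding number. If \(\eps=2\),
there is a quadratic form \(q\colon V/2V\to\Z/2\) with
\[
 q([c])=\tfrac12\omega(c)+1,
 \qquad q(y+z)=q(y)+q(z)+\langle y,z\rangle,
\]
for simple closed curves \(c\) and classes \(y,z\). If in addition every
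\(k_i\) is divisible by four, then \(q\) descends to \(H/2H\). Only in this
case is the \emph{Arf invariant} of \(\eta\) defined. It is the value
taken by \(q\) on the majority of the vectors of \(H/2H\).

When \(\eps=2\), the following observation will be used twice:
\begin{equation}\label{eq:partner}
 \begin{gathered}
 \text{for nonradical }z\text{, there is }y\text{ with }
 q(y)=1\text{ and }\langle y,z\rangle=0\\
 \text{such that }y\text{ and }y+z\text{ are nonradical.}
 \end{gathered}
\end{equation}
Indeed, as \(g\geq2\), there are \(y_1,y_2\) orthogonal to \(z\) with
\(\langle y_1,y_2\rangle=1\). Since \(q(y_1)+q(y_2)+q(y_1+y_2)=1\), one of
these three vectors will do.

\begin{theorem}[{\cite[Theorem~1.2.4]{LP}}]\label{thm:LP}
Two line fields on a surface of genus at least two differ, up to
homotopy, by an orientation-preserving diffeomorphism fixing the
boundary if and only if they have the same winding number on each
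boundary component, the same parity, and the same Arf invariant when
it is defined.
\end{theorem}

\subsection{Mapping class groups}

Let \(\Mod(S)[3]\) be the kernel of the action on \(V/3V\). The facts
below are standard; see \cite[Chapters~1, 7 and~8]{Ivanov} and
\cite{BLM,FM}.

\begin{proposition}\label{prop:standard}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group \(\Mod(S)\) is residually finite. The subgroup
\(\Mod(S)[3]\) is torsion free and preserves every \(B_i\).
\item If \(x\in\Mod(S)[3]\) preserves a multicurve \(\mu\), then it
preserves each curve of \(\mu\), with its orientation, and each
component of \(S\setminus\mu\). It induces the trivial mapping class on
all these components if and only if it is a multitwist on \(\mu\).
\item Each \(x\in\Mod(S)[3]\) has a canonical reduction system
\(\crs(x)\). This multicurve is preserved by the centralizer of \(x\), and
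\(x\) is trivial or pseudo-Anosov on each complementary component. For a
multitwist, \(\crs(x)\) is the support.
\item Let \(\psi\) be a pseudo-Anosov class of a surface \(Y\). Its
centralizer is virtually cyclic. For a curve \(c\) in \(Y\) and large
\(n\), the curves \(c\) and \(\psi^n(c)\) fill \(Y\). Only finitely many
elements of \(\Mod(Y)\) fix two curves that fill.
\end{enumerate}
\end{proposition}

\subsection{Derived Picard groups}

Let \(G\) be the graded mapping class group of \(\mathbb S\). Its elements
are represented by an orientation-preserving diffeomorphism \(f\) of
\((S,M)\) together with a homotopy from \(f^*\eta\) to \(\eta\). Forgetting
the homotopy and the stops gives
\[
 \pi\colon G\longrightarrow\Mod(S).
\]
The image preserves \(\eta\). It contains every class preserving \(\eta\)
and each \(B_i\), since such a class has a representative which is the
identity near \(\partial S\).

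The kernel of \(\pi\) is generated by the central shift and by the
one-step rotations of the stops on the \(B_i\), graded trivially outside
a collar. Conjugation permutes these rotations as it permutes the
\(B_i\). Thus \(\ker\pi\) is a finitely generated abelian group, central
in the subgroup of \(G\) preserving each \(B_i\).

\begin{theorem}[{\cite[Corollary~10.6 and Sections~7.1, 10.1]{Opper}}]
\label{thm:Opper}
Suppose that \(\W(\mathbb S)\) is smooth and proper and that \(g\geq2\).
There is an exact sequence
\[
 1\longrightarrow N\longrightarrow D(\mathbb S)
 \longrightarrow G\longrightarrow1,
 \qquad N=U\rtimes\mathbb T,
\]
where \(U\simeq(\kk,+)^r\) for some \(r\geq0\) and
\(\mathbb T=H^1(S;\kk^\times)\). Conjugation induces on
\(N/U=\mathbb T\) the natural action of mapping classes on rank-one local
systems.
\end{theorem}

We let \(D(\mathbb S)\) act on \(V\) through \(G\) and \(\pi\).

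\section{Multitwists in the line-field stabilizer}\label{sec:twists}

In this section, we study the group
\[
 \Gamma=\{x\in\Mod(S)[3]: x^*\eta\simeq\eta\}.
\]
We compute the homological action of its multitwists on pairs of
curves and then characterize them by their centralizers. By
\eqref{eq:twist} and \eqref{eq:criterion}, \(\Gamma\) contains the twist
about every separating curve. It also contains the cube of every
multitwist \(x\) preserving \(\eta\), because \((x-1)^2=0\) on \(V\).

\subsection{Cut pairs}

A \emph{cut pair} \((a,a')\) consists of two distinct disjoint
nonseparating curves whose union separates \(S\). It has \emph{type}
\((h,I)\) if the curves are oriented so that one side has genus \(h\) and
boundary \(a-a'+\sum_{i\in I}B_i\). Here \(0\leq h\leq g-1\). Cutting along
\(a\) shows that every oriented nonseparating curve \(a\) belongs to a cut
pair of any prescribed type, apart from \((0,\varnothing)\) and
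\((g-1,\{1,\ldots,b\})\).

Put \(w=\omega(a)\), \(w'=\omega(a')\) and \(d=w'-w\). Then \eqref{eq:PH}
gives
\begin{equation}\label{eq:pair}
 [a']=[a]+\beta_I,\qquad d=k_I+4h.
\end{equation}
If \(w\) and \(d\) are not both zero, let \(e=\gcd(w,d)\) and
\[
 x_{a,a'}=T_a^{\,w'/e}\,T_{a'}^{-w/e}.
\]
By \eqref{eq:criterion}, this multitwist preserves \(\eta\). If
\(ww'\neq0\), it generates the group of all multitwists on \(\{a,a'\}\)
that do so. By \eqref{eq:twist}, its action on \(V\) is
\begin{equation}\label{eq:vector}
 z\longmapsto z+\langle z,a\rangle\,v,
 \qquad v=\frac de\,[a]-\frac we\,\beta_I.
\end{equation}
In particular,
\begin{equation}\label{eq:transvection}
 \text{for type }(1,\varnothing),\quad
 x_{a,a'}\text{ acts on }V\text{ as }T_a^{\,4/\gcd(w,4)}.
\end{equation}

\begin{lemma}\label{lem:small-winding}
Some oriented nonseparating curve has winding number \(\eps\).
\end{lemma}

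\begin{proof}
If \(\eps=1\), some nonseparating curve \(c\) has odd winding, since these
curves generate \(V\). If \(\eps=2\), take \(z\) and \(y\) as in
\eqref{eq:partner}. One of \(z\) and \(y+z\) is a zero of \(q\), and a
nonseparating curve \(c\) representing it has \(\omega(c)\equiv2\pmod4\).
In both cases we can orient \(c\) so that \(\omega(c)\equiv\eps\pmod4\).

Choose a cut pair \((a,a')\) of type \((1,\varnothing)\) with
\(\langle c,a\rangle=1\). By \eqref{eq:twist} and \eqref{eq:pair}, the
curve \(T_a^mT_{a'}^{-m}(c)\) has winding number \(\omega(c)-4m\). This
equals \(\eps\) for a suitable \(m\).
\end{proof}

\subsection{Elementary elements}

Write \(C(x)\) for the centralizer of \(x\) in \(\Gamma\).

\begin{definition}
A non-trivial element \(x\in\Gamma\) is \emph{elementary} if \(C(x)\) is
non-abelian and has cyclic centre.
\end{definition}

This property depends only on the abstract group \(\Gamma\). For a
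multicurve \(\mu\), let \(\Gamma_\mu\) be its stabilizer in \(\Gamma\), and
let \(A_\mu\leq\Gamma\) be the subgroup of multitwists on \(\mu\). By
Proposition~\ref{prop:standard}, \(A_\mu\) is central in \(\Gamma_\mu\), and
\(C(x)=\Gamma_\mu\) for every \(x\in A_\mu\) with support \(\mu\). A
\emph{disc curve} is a separating curve with a planar side.

\begin{lemma}\label{lem:examples}
The group \(\Gamma\) has trivial centre. The twist about a disc curve is
elementary, and so is \(x_{a,a'}^3\) for every cut pair with \(ww'\neq0\).
\end{lemma}

\begin{proof}
Let \(\mu\) be empty, a disc curve, or a cut pair with \(ww'\neq0\). Let
\(Y\) be a component of \(S\setminus\mu\) other than a pair of pants. At
least one exists, since some component has positive genus.

We claim that some curve \(c\) of \(Y\) separates \(S\). Note that \(Y\) is
not a one-holed torus. If it has positive genus, take the boundary of a
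one-holed torus inside it. Otherwise \(Y\) has at least four boundary
circles, at least two of which lie in \(\partial S\), and we take a curve
enclosing exactly these two.

Applying a high power of a pseudo-Anosov map supported on \(Y\), we
obtain a second separating curve \(c'\) such that \(c\) and \(c'\) fill
\(Y\). The twists \(T_c,T_{c'}\) lie in \(\Gamma_\mu\) and do not commute.
The centre of \(\Gamma_\mu\) commutes with them, so it fixes \(c\) and
\(c'\) and has finite image in \(\Mod(Y)\). On a pair of pants its image
is trivial.

Hence \(\Gamma_\mu\) is non-abelian, and \(A_\mu\) has finite index in its
torsion-free centre. The group \(A_\mu\) is trivial for
\(\mu=\varnothing\) and infinite cyclic in the other two cases. The same
is therefore true of the centre.
\end{proof}

\begin{lemma}\label{lem:classification}
Every elementary element \(x\) is a multitwist. If its support has
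\(n\geq2\) curves, then they are nonseparating, have non-zero winding
numbers and cut \(S\) into two pieces, and \(x-1\) has rank \(n-1\) on
\(V\).

In particular, if \(x-1\) has rank one, then \(x\) is a power of the twist
about a nonseparating curve or a power of some \(x_{a,a'}\) with
\(ww'\neq0\).
\end{lemma}

\begin{proof}
Let \(\mu=\crs(x)=\{c_1,\ldots,c_n\}\). Then
\(A_\mu\leq C(x)\leq\Gamma_\mu\), so \(A_\mu\) lies in the centre of
\(C(x)\). By \eqref{eq:criterion}, the rank of \(A_\mu\) is the rank of the
group of linear relations among the vectors \(\omega(c_j)\bar c_j\).

Suppose that \(A_\mu\) is trivial. Then the \(\bar c_j\) are independent,
so \(S\setminus\mu\) is connected, and \(C(x)\) embeds in its mapping class
group. The image of \(x\) is non-trivial, hence pseudo-Anosov. Thus
\(C(x)\) is virtually cyclic and torsion free, hence cyclic. This is a
contradiction.

So \(A_\mu\) is a non-trivial subgroup of the cyclic centre of \(C(x)\),
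and it contains a non-zero power of \(x\). Therefore \(x\) has no
pseudo-Anosov component, and \(x=\prod_jT_{c_j}^{u_j}\) with all
\(u_j\neq0\). Moreover, \(\sum_ju_j\omega(c_j)\bar c_j=0\) is, up to scale,
the only relation among the vectors \(\omega(c_j)\bar c_j\).

Let \(n\geq2\). Then none of these vectors vanishes, and the \(\bar c_j\)
satisfy a single relation, which involves all of them. Hence
\(S\setminus\mu\) has two components and each \(c_j\) borders both. Orient
the \(c_j\) as boundary curves of one component. Then
\(\sum_j\bar c_j=0\), and \(u_j\omega(c_j)\) is independent of \(j\).

The map \(z\mapsto t=(\langle z,c_j\rangle)_j\) has rank \(n-1\), and its
values satisfy \(\sum_jt_j=0\). By \eqref{eq:twist}, it remains to show
that \(\sum_ju_jt_j[c_j]=0\) forces \(t=0\). Suppose that \(t\neq0\).
Projecting to \(H\) shows that \(u_jt_j\) is a non-zero constant. This has
two consequences. First, \(\sum_j[c_j]=0\) in \(V\), so one component \(Y\)
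contains no \(B_i\). Second, \(t_j\) is proportional to \(\omega(c_j)\), so
\(\sum_j\omega(c_j)=0\). Now \eqref{eq:PH} gives \(\chi(Y)=0\), which is
impossible for distinct curves.

The last assertion follows, since separating twists act trivially on
\(V\).
\end{proof}

The \emph{saturation} of a subgroup \(L\subseteq V\) is \(V\cap\Q L\). For
\(x\in\Gamma\), let \(R(x)\) be the intersection of \(R\) with the
saturation of \(\sum_{y\in C(x)}(y-1)V\).

\begin{lemma}\label{lem:disc}
Let \(x\) be elementary. Then \(C(x)\) acts irreducibly on
\(H\otimes\Q_2\) if and only if the support of \(x\) is a disc curve. If
its planar side contains exactly the \(B_j\) with \(j\in J\), then
\(R(x)\) is freely generated by the \([B_i]\) with \(i\notin J\).
\end{lemma}

\begin{proof}
If the support contains a nonseparating curve \(a\), then \(C(x)\) fixes
\(\bar a\). Otherwise, by Lemma~\ref{lem:classification}, the support is
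one separating curve. Then \(C(x)\) preserves the image in \(H\) of the
homology of either side, so the action is reducible unless one side is
planar.

Suppose that one side is planar, and let \(Y\) be the other, of genus
\(g\). Every nonseparating curve \(a\subset Y\) belongs to a cut pair of
type \((1,\varnothing)\) in \(Y\). By \eqref{eq:transvection}, some element
of \(C(x)\) acts on \(V\) as a non-zero power of \(T_a\). The classes
\(\bar a\) exhaust the primitive vectors of \(H\). An invariant subspace
containing \(z\neq0\) therefore contains every primitive vector not
orthogonal to \(z\). These vectors span, which proves irreducibility.

Let \(V_Y\) be the image of \(H_1(Y;\Z)\) in \(V\). The group \(C(x)\)
preserves \(V_Y\) and fixes \(R\) pointwise, and \(V=V_Y+R\). Hence
\(\sum_y(y-1)V\subseteq V_Y\). This sum contains a non-zero multiple of
each class \([a]\) above, so it has finite index in \(V_Y\). Finally,
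\(V_Y\cap R\) is generated by the \([B_i]\) with \(i\notin J\), and these
form part of a basis of \(R\).
\end{proof}

\section{Reconstruction from the derived Picard group}
\label{sec:reconstruction}

In this section, we extract \(\Gamma\) and the homological action from
the derived Picard group. We then recover the invariants of
Theorem~\ref{thm:LP} one at a time.

\begin{theorem}\label{thm:main}
Let \(\mathbb S=(S,M,\eta)\) and \(\mathbb S'=(S',M',\eta')\) have genus at
least two, and suppose that \(\W(\mathbb S)\) and \(\W(\mathbb S')\) are
smooth and proper. If there is a group isomorphism
\(\Phi\colon D(\mathbb S)\to D(\mathbb S')\), then there is an
orientation-preserving diffeomorphism \(f\colon S\to S'\) with
\(f^*\eta'\simeq\eta\).
\end{theorem}

Fix \(\Phi\), and mark the groups and invariants attached to
\(\mathbb S'\) with a prime.

\subsection{The homological action}

Write \(\Zh\) for the profinite completion of \(\Z\).

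\begin{lemma}\label{lem:representation}
The isomorphism \(\Phi\) induces an isomorphism
\(\phi\colon\Gamma\to\Gamma'\) and a \(\Zh\)-linear isomorphism
\[
 \Theta\colon V\otimes\Zh\longrightarrow V'\otimes\Zh
\]
which is equivariant for both \(\Phi\) and \(\phi\).
\end{lemma}

\begin{proof}
The groups \(U\) and \(\mathbb T\) of Theorem~\ref{thm:Opper} are divisible
and abelian. Conversely, a divisible abelian subgroup of
\(D(\mathbb S)\) has no non-trivial finite quotient, so it maps trivially
to the residually finite group \(\Mod(S)\). Its image in \(G\) then lies in
the finitely generated abelian group \(\ker\pi\) and is trivial. Thus
\(N\) is generated by the divisible abelian subgroups, and
\(\Phi(N)=N'\).

We have \(N^{\mathrm{ab}}=U/[\mathbb T,U]\times\mathbb T\). The first factor
is a \(\Q\)-vector space, since \([\mathbb T,U]\) is a sum of images of
\(\Q\)-linear maps. The torsion of \(N^{\mathrm{ab}}\) is therefore that of
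\(\mathbb T\), namely \(\operatorname{Hom}(V,\Q/\Z)\). Its Pontryagin dual
is \(V\otimes\Zh\) with the natural action. This gives \(\Theta\).

Consequently, the induced isomorphism \(G\to G'\) carries the kernel
\(E\) of the action on \(V/3V\) onto \(E'\). The map \(\pi\) sends \(E\) onto
\(\Gamma\) with central kernel, and \(\Gamma\) has trivial centre by
Lemma~\ref{lem:examples}. Hence \(\Gamma=E/Z(E)\), which gives \(\phi\).
\end{proof}

We say that subgroups \(L\subseteq V\) and \(L'\subseteq V'\)
\emph{correspond} if \(\Theta(L\otimes\Zh)=L'\otimes\Zh\). Since \(\Zh\) is
faithfully flat over \(\Z\), correspondence respects ranks, inclusions,
sums, finite intersections and saturations. For the same reason,
\((x-1)V\) corresponds to \((\phi(x)-1)V'\), and the subgroups of vectors
fixed by \(\Gamma\) and \(\Gamma'\) correspond. Also, \(nV\) corresponds to
\(nV'\), so \(\Theta\) induces equivariant isomorphisms
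\(V/nV\simeq V'/nV'\).

\begin{lemma}\label{lem:ranks}
The radicals \(R\) and \(R'\) correspond. In particular, \(g=g'\) and
\(b=b'\).
\end{lemma}

\begin{proof}
The group \(\Gamma\) fixes \(R\) pointwise. By \eqref{eq:transvection}, a
vector fixed by \(\Gamma\) is orthogonal to every nonseparating curve.
Hence \(R=V^\Gamma\). The ranks of \(R\) and \(V/R\) are \(b-1\) and \(2g\).
\end{proof}

Thus \(\Theta\) also identifies the actions on \(H/2H\) and on
\(H\otimes\Q_2\) with their primed counterparts.

\begin{lemma}\label{lem:parity}
We have \(\eps=\eps'\). If both Arf invariants are defined, they are
equal.
\end{lemma}

\begin{proof}
We show that \(\eps=1\) if and only if \(D(\mathbb S)\) fixes a non-zero
linear form on \(V/2V\). If \(\eps=1\), the reduction of \(\omega\) is such a
form. Let \(\eps=2\), and let \(\lambda\) be an invariant form. A nonradical
class \(z\) with \(q(z)=1\) is represented by a nonseparating curve whose
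winding number is divisible by four. By \eqref{eq:transvection}, the
transvection
\[
 \tau_z(y)=y+\langle y,z\rangle z
\]
is then induced by an element of \(D(\mathbb S)\), so \(\lambda(z)=0\). By
\eqref{eq:partner}, a nonradical class with \(q=0\) is a sum of two
nonradical classes with \(q=1\). Hence \(\lambda\) vanishes on all
nonradical classes, and \(\lambda=0\).

Now suppose that the Arf invariant is defined. The symplectic
automorphisms \(\tau\) of \(H/2H\) with \(\tau-1\) of rank one are the
\(\tau_z\) with \(z\neq0\). Since
\[
 q(\tau_zy)=q(y)+\langle y,z\rangle\bigl(q(z)+1\bigr),
\]
such a map preserves \(q\) only if \(q(z)=1\). We have just seen that in
this case it is induced by \(D(\mathbb S)\). As \(D(\mathbb S)\) preserves
\(q\), its image in \(\operatorname{GL}(H/2H)\) contains exactly
\(\#q^{-1}(1)\) elements \(\tau\) with \(\tau-1\) of rank one. This number
determines the Arf invariant.
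\end{proof}

\subsection{The boundary winding numbers}

We first match the boundary components.

\begin{lemma}\label{lem:frame}
The boundary components of \(S'\) can be numbered so that \(\Z\beta_I\)
corresponds to \(\Z\beta'_I\) for every \(I\).
\end{lemma}

\begin{proof}
If \(b\leq2\), each \(\Z\beta_I\) is \(0\) or \(R\), and there is nothing to
prove. Let \(b\geq3\), so that the subgroups \(\Z[B_i]\) are distinct and
any \(b-1\) boundary components are enclosed by a disc curve. By
Lemmas~\ref{lem:examples} and~\ref{lem:disc}, the \(\Z[B_i]\) are exactly
the rank-one groups \(R(x)\), where \(x\) is elementary and \(C(x)\) acts
irreducibly on \(H\otimes\Q_2\). This description is preserved by \(\phi\)
and \(\Theta\). After renumbering, we therefore have
\(\Theta[B_i]=\lambda_i[B_i']\) with \(\lambda_i\in\Zh^\times\). The
relation \(\sum_i[B_i]=0\) gives \(\sum_i\lambda_i[B_i']=0\), so all the
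\(\lambda_i\) are equal.
\end{proof}

Let \(\mathcal L\) be the set of rank-one subgroups \(L\not\subseteq R\)
which arise as the saturation of \((x-1)V\) for an elementary element
\(x\). The members of \(\mathcal L\) correspond bijectively to those of
\(\mathcal L'\).

\begin{proposition}\label{prop:modulus}
Let \(I\) be a non-empty proper subset of \(\{1,\ldots,b\}\), and put
\(m=-\min(k_I,k_{I^c})\). Then \(m/\eps\) is the largest positive integer
\(n\) such that
\begin{equation}\label{eq:congruence}
 L+nV=\Z\beta_I+nV
 \qquad\text{for some }L\in\mathcal L.
\end{equation}
\end{proposition}

\begin{proof}
As \(h\) runs from \(0\) to \(g-1\), the number \(k_I+4h\) increases from
\(k_I\) to \(-k_{I^c}\). Since \(k_I+k_{I^c}<0\), its largest absolute value
is \(m\), and \(m>0\). The same holds with \(I^c\) in place of \(I\).

Consider a cut pair of type \((h,J)\), where \(J\) is non-empty and proper.
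The classes \([a]\) and \(\beta_J\) form part of a basis of \(V\), so the
vector
\[
 v=\frac de\,[a]-\frac we\,\beta_J
\]
of \eqref{eq:vector} is primitive. Hence \(\Z v\) is the saturation of
\((x-1)V\) for every non-zero power \(x\) of \(x_{a,a'}\). The image of \(v\)
in \(H\) is \((d/e)\bar a\). Thus \(v\in R+nV\) if and only if \(n\) divides
\(d/e\). In that case \(w/e\) is invertible modulo \(n\), and
\begin{equation}\label{eq:reduction}
 \Z v+nV=\Z\beta_J+nV.
\end{equation}

To attain \(m/\eps\), take \(J=I\) and choose \(h\) with \(|d|=m\). By
Lemma~\ref{lem:small-winding}, we can choose \(a\) so that \(w=\pm\eps\) has
the sign of \(d\). Then \(w'\neq0\) and \(e=\eps\). The element
\(x_{a,a'}^3\) is elementary by Lemma~\ref{lem:examples}, so
\(\Z v\in\mathcal L\). Now \eqref{eq:reduction} gives
\eqref{eq:congruence} with \(n=m/\eps\).

Conversely, suppose that \eqref{eq:congruence} holds with \(n\geq2\). Then
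\(L\subseteq R+nV\), so \(L\) is not generated by the class of a
nonseparating curve. By Lemma~\ref{lem:classification} and
\eqref{eq:vector}, it follows that \(L=\Z v\) for a cut pair of type
\((h,J)\) with \(\beta_J\neq0\). Here \(d\neq0\) because
\(L\not\subseteq R\), and \(n\) divides \(d/e\).

By \eqref{eq:reduction}, the class \(\beta_J\) is a multiple of \(\beta_I\)
in \(R/nR=(\Z/n)^b/\langle(1,\ldots,1)\rangle\). The indicator function of
\(J\) is therefore constant on \(I\) and on \(I^c\), so \(J=I\) or \(J=I^c\).
Hence \(|d|\leq m\). Since \(\eps\) divides \(e\), we conclude that
\(n\leq|d|/e\leq m/\eps\).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:ranks} and~\ref{lem:parity} give \(g=g'\), \(b=b'\) and
\(\eps=\eps'\). Number the boundary components as in
Lemma~\ref{lem:frame}. Condition \eqref{eq:congruence} then holds for
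\(\mathbb S\) if and only if it holds for \(\mathbb S'\). By
Proposition~\ref{prop:modulus}, the pairs \((k_I,k_{I^c})\) and
\((k'_I,k'_{I^c})\) have the same minimum. They also have the same sum
\(\kappa\). Therefore
\begin{equation}\label{eq:alternative}
 k'_I\in\{k_I,\ \kappa-k_I\}\qquad\text{for every }I,
\end{equation}
the cases \(I=\varnothing\) and \(I^c=\varnothing\) being trivial.

Let \(X=\{i:k'_i\neq k_i\}\). For \(i\in X\), we have \(k_i'=\kappa-k_i\).
For distinct \(i,j\in X\), apply \eqref{eq:alternative} to \(\{i,j\}\):
\[
 2\kappa-k_i-k_j\in\{k_i+k_j,\ \kappa-k_i-k_j\}.
\]
Since \(\kappa\neq0\), this means that \(k_i+k_j=\kappa\), or equivalently
\(k'_i=k_j\). If \(X\) had three elements \(i,j,l\), we would obtain
\(k_i=\kappa/2=k_i'\), a contradiction. Nor can \(X\) be a singleton,
because the \(k_i\) and the \(k_i'\) have the same sum. Hence the two
tuples are equal or differ by a transposition.

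We can thus choose an orientation-preserving diffeomorphism
\(S\to S'\) which matches the boundary winding numbers. The Arf
invariant is then defined for both line fields or for neither, and in
the first case the two values agree by Lemma~\ref{lem:parity}.
Theorem~\ref{thm:LP}, applied to \(\eta\) and the pullback of \(\eta'\),
gives the required diffeomorphism \(f\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM}
J.~S. Birman, A.~Lubotzky and J.~McCarthy,
\emph{Abelian and solvable subgroups of the mapping class group},
Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem{CS}
A.~Calderon and N.~Salter,
\emph{Relative homological representations of framed mapping class groups},
Bull. Lond. Math. Soc. \textbf{53} (2021), 204--219.

\bibitem{CW}
W.~Chang and D.~Wu,
\emph{Derived Picard reconstruction for graded surfaces with stops},
arXiv:2610.09319.

\bibitem{FM}
B.~Farb and D.~Margalit,
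\emph{A primer on mapping class groups},
Princeton Math. Ser. 49, Princeton University Press, 2012.

\bibitem{HKK}
F.~Haiden, L.~Katzarkov and M.~Kontsevich,
\emph{Flat surfaces and stability structures},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem{HJ}
S.~P. Humphries and D.~Johnson,
\emph{A generalization of winding number functions on surfaces},
Proc. London Math. Soc. (3) \textbf{58} (1989), 366--386.

\bibitem{IvanovAut}
N.~V. Ivanov,
\emph{Automorphisms of Teichm\"uller modular groups},
in: Topology and geometry---Rohlin Seminar,
Lecture Notes in Math. 1346, Springer, 1988, 199--270.

\bibitem{Ivanov}
N.~V. Ivanov,
\emph{Subgroups of Teichm\"uller modular groups},
Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Kida}
Y.~Kida,
\emph{Automorphisms of the Torelli complex and the complex of separating curves},
J. Math. Soc. Japan \textbf{63} (2011), 363--417.

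\bibitem{LP}
Y.~Lekili and A.~Polishchuk,
\emph{Derived equivalences of gentle algebras via Fukaya categories},
Math. Ann. \textbf{376} (2020), 187--225.
Numbering as in arXiv:1801.06370.

\bibitem{Opper}
S.~Opper,
\emph{Autoequivalences of Fukaya categories of surfaces and graded gentle algebras},
arXiv:2510.11543.

\bibitem{Vautaw}
W.~R. Vautaw,
\emph{Abelian subgroups of the Torelli group},
Algebr. Geom. Topol. \textbf{2} (2002), 157--170.

\end{thebibliography}

\end{document}
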